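# The visible mass at hadron colliders at next-to-next-to-leading logarithmic accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the effects of QCD initial-state radiation on the visible invariant mass to next-to-next-to-leading logarithmic (NNLL) accuracy in the detector coverage $\eta_{\max}$, for any number of invisible particles. Existing predictions are leading-logarithmic. The key quantity is the joint distribution of the momentum entering the hard process and the momentum lost down the beam pipe. We derive its two-loop matching onto parton distributions in all flavour channels. The result is expressed through published beam-function coefficients and one convergent integral of triple-collinear splitting functions. Its first moment is the nucleon energy correlator, whose resummation is thereby extended from NLL to NNLL. As in earlier work, the application to hadron–hadron collisions assumes that Glauber exchange can be neglected. We also obtain a lower bound on the mean mass shift caused by invisible particles.

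## 1 Introduction

Global inclusive variables estimate the scale of a hard process without assigning the observed particles to a decay chain [1]. Let $V^\mu$ be the total momentum detected at pseudorapidities $|\eta|<\eta_{\max}$, and write $V^\pm=V^0\pm V^3$. The visible mass and rapidity are
$$
M^2=V^+V^--V_T^2,\qquad Y=\tfrac12\ln(V^+/V^-).
\tag{1.1}
$$
The variable $\hat s_{\min}^{1/2}$ of ref. [1] is a function of $M$ and $V_T$. Because these quantities involve longitudinal momenta, initial-state radiation (ISR) corrects them by powers of $\alpha_s\eta_{\max}$. One can reduce this sensitivity by changing the observable [2], or one can calculate it.

Papaefstathiou and Webber resummed the leading logarithms (LL), $(\alpha_s\eta_{\max})^n$, in ref. [3] and added one or two invisible particles in ref. [4]. Their formula evolves the incoming partons from a scale $Q_c\sim Qe^{-\eta_{\max}}$ to the hard scale $Q$. The constant in $Q_c$ is undetermined at that accuracy, and they found their results sensitive to it.

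The closest later work concerns the nucleon energy correlator [5], which measures the *mean* energy in a small cone around the beam and is related to fracture functions [6]. Cao, Liu and Zhu derived its factorization in deep inelastic scattering, its one-loop matching and its NLL resummation [7]. One-loop beam functions with a rapidity cut were computed for veto observables in refs. [8]. NNLL accuracy has been reached for final-state energy correlators [9]. To our knowledge it has not been reached for the initial-state problem, even for the mean.

In this paper we obtain the whole distribution of the lost energy, and hence of $M$, at NNLL. By N$^k$LL we mean that all terms $\alpha_s^k(\alpha_s\eta_{\max})^n$ are included. The new ingredient is the two-loop kernel, eqs. (2.5)–(2.10). Two of the techniques we use come from jet-veto calculations: subtracting a known reference beam function [10], and separating correlated from uncorrelated emissions [10, 11].

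Section 2 gives the resummed formula, and section 3 adds invisible particles. Section 4 contains analytic checks and applications to top quarks and gluinos. We conclude in section 5. The kernels are derived in appendix A, and appendix B shows that the remaining integral converges.

## 2 ISR effects without invisible particles

### 2.1 Factorization

Let $\sqrt S$ be the collider energy, and define
$$
\lambda=e^{-\eta_{\max}},\qquad \omega=\lambda\sqrt S,\qquad \bar\alpha=\alpha_s(\mu)/2\pi .
$$
We work at leading power in $\lambda$ and treat momentum fractions as being of order one. Distributions are understood to be integrated against smooth functions.

Let $H_1$ and $H_2$ be the total momenta lost at $\eta>\eta_{\max}$ and $\eta<-\eta_{\max}$. Set $\bar x_1=1-H_1^+/\sqrt S$ and $\bar x_2=1-H_2^-/\sqrt S$. A massless particle in the first hole has $k_T\le\lambda k^+$ and $k^-\le\lambda^2k^+$, and similarly in the second. Momentum conservation then gives, at leading power,
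$$
V^+=\bar x_1\sqrt S,\qquad V^-=\bar x_2\sqrt S,\qquad V_T=0 .
\tag{2.1}
$$

The operator definition of a parton distribution function (PDF) $f_a(x)$ contains a sum over final states. Inserting $\delta(\bar x-1+H_1^+/\sqrt S)$ in that sum defines a function $B_a(x,\bar x)$. It has support at $x\le\bar x\le1$, and its integral over $\bar x$ is $f_a(x)$.

The factorization argument follows that of ref. [7]. Soft particles change $\bar x_{1,2}$ only by power corrections, and hard wide-angle particles miss the holes. The measurement therefore acts only on the two collinear sectors. The soft Wilson lines cancel by unitarity, as in the inclusive cross section, and each collinear sector gives $B$ in place of $f$. Thus
$$
S\frac{d\sigma}{dM^2dY}=\sum_{ab}\int dx_1dx_2\,B_a(x_1,\bar x_1;\mu)\,B_b(x_2,\bar x_2;\mu)\,\hat\sigma_{ab}(x_1x_2S,\mu),
\tag{2.2}
$$
with $\bar x_{1,2}=Me^{\pm Y}/\sqrt S$. The hard coefficient does not depend on the inserted measurement. Integrating over $\bar x_{1,2}$ therefore identifies $\hat\sigma_{ab}$ as the ordinary inclusive $\overline{\rm MS}$ partonic cross section.

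Equation (2.2) rests on one assumption: that Glauber exchange between the two beams can be neglected. This is proved for inclusive Drell–Yan production [12] and is implicit in refs. [3, 4]. For some other observables it fails at order $\alpha_s^4$ or beyond [13], where it can produce additional logarithms [14]. We do not prove it here, and our statements about accuracy in $pp$ collisions refer to the factorizing contribution. The results for $B_a$ itself involve one hadron only and do not need the assumption.

The ultraviolet divergences of $B_a$ come from partons with $k_T\to\infty$ at fixed $k^+$. These lie outside the hole and leave $\bar x$ unchanged. Hence $B_a$ obeys the DGLAP equation in $x$ at fixed $\bar x$:
$$
\frac{\partial B_a(x,\bar x;\mu)}{\partial\ln\mu^2}=\sum_b\int_x^1\frac{dy}{y}\Big[\bar\alpha P_{ab}+\bar\alpha^2P^{(1)}_{ab}+\dots\Big]\Big(\frac xy\Big)\,B_b(y,\bar x;\mu).
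\tag{2.3}
$$
Appendix A confirms this renormalization at two loops.

### 2.2 Matching kernels

When $\bar x\omega\gg\Lambda_{\rm QCD}$, the proton remnants enter the hole and $B_a$ can be matched onto PDFs. For a smooth function $\varphi$ we write
$$
\int d\bar x\,\varphi(\bar x)B_a(x,\bar x;\mu)=\sum_b\int d\xi\;\mathcal B_{ab}[\varphi](x,\xi)\,f_b(\xi,\mu).
\tag{2.4}
$$

We treat kernels as operators, with product $(AA')_{ab}(x,\xi)=\sum_c\int dy\,A_{ac}(x,y)A'_{cb}(y,\xi)$. A function $A(z)$ stands for the kernel $A(x/\xi)/\xi$, and $\varphi$ acts by multiplication. Thus
$$
[A,\varphi](x,\xi)=A(x,\xi)\,\delta\varphi,\qquad \delta\varphi\equiv\varphi(\xi)-\varphi(x).
$$

Let $\hat P_{ab}(z)$ be the unregularized splitting function for $b\to a$. The regularized function $P_{ab}$ has $1/(1-z)$ replaced by its plus distribution and contains the term $\gamma_a\delta_{ab}\delta(1-z)$. Here $\gamma_q=3C_F/2$ and $\gamma_g=\beta_0/2$, with $\beta_0=11C_A/3-2n_f/3$. We write $C_a$ for the colour Casimir of parton $a$.

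Our main result is
$$
\boxed{\;\mathcal B[\varphi]=T\varphi\,T^{-1}+\bar\alpha^2\Delta[\varphi]+O(\bar\alpha^3),\qquad T=1+\bar\alpha R+\bar\alpha^2T_2\;}
\tag{2.5}
$$
with $R$, $T_2$ and $\Delta$ as follows.

**The one-loop kernel.** With $z=x/\xi$,
$$
R(x,\xi)=\frac1\xi\Big[P(z)\ln\frac{\mu^2}{\xi^2\omega^2}+R_0(z)\Big],\qquad R_0(z)=-2\hat P(z)\ln(1-z)+\hat P^\epsilon(z),
\tag{2.6}
$$
where $\ln(1-z)/(1-z)$ is a plus distribution. The $O(\epsilon)$ terms of the splitting functions in $4-2\epsilon$ dimensions are
$$
\hat P^\epsilon_{qq}=-C_F(1-z),\quad \hat P^\epsilon_{gq}=-C_Fz,\quad \hat P^\epsilon_{qg}=-2T_Rz(1-z),\quad \hat P^\epsilon_{gg}=0 .
$$
Equation (2.6) agrees with the one-loop coefficient of ref. [7].

**The two-loop kernel.** For $x\le y\le\xi$ define
$$
k_1=y-x,\quad k_2=\xi-y,\quad w=\frac{y-x}{\xi-x},\quad t_c=x(\xi-x)\omega^2,\quad L=\ln\frac{t_c}{\mu^2}.
$$
Let $\mathcal I_{ab}(t,z,\mu)$ be the matching coefficients of the virtuality-dependent beam functions [15]. They are known analytically at two loops in all channels [16]. We expand their cumulant as
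$$
\frac1y\int_0^{t_c}dt\;\mathcal I(t,x/y,\mu)=\big(1+\bar\alpha I_1+\bar\alpha^2I_2+\dots\big)(x,y).
\tag{2.7}
$$
In products, $t_c$ is always fixed by the external variables $x$ and $\xi$. Then, for $x<\xi$,
$$
\begin{aligned}
T_2(x,\xi)={}&-I_2-I_1R-\int dy\,P(x,y)\,{\rm Li}_2(1-w)\,\hat P(y,\xi)\\
&+\big[2C_a\zeta_3+\zeta_2(\gamma_a-2C_aL)\big]\hat P(x,\xi),
\end{aligned}
\tag{2.8}
$$
where $a$ is the first flavour index. Any plus prescription may be used for $T_2$ at $\xi=x$, because a term proportional to $\delta(\xi-x)$ drops out of eq. (2.5).

**Correlated emission.** The last term of eq. (2.5) is
$$
\begin{aligned}
\Delta[\varphi](x,\xi)&=\int_x^\xi dy\int_0^1\frac{dr}{r}\,\Big[W(x,y,\xi;r)-\hat P(x,y)\hat P(y,\xi)\Big]\,\mathcal M ,\\
\mathcal M&=\big[\varphi(y)-\varphi(x)\big]\ln\frac1r-\delta\varphi\,\ln\frac{w+(1-w)r}{r}.
\end{aligned}
\tag{2.9}
$$
Here $W$ is the tree-level density for emitting two partons with momentum fractions $k_1$ and $k_2$, and $r=\theta_2^2/\theta_1^2$ is the ratio of their squared angles to the beam.

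To specify $W$, let $\mathcal P$ denote the spin-averaged triple-collinear splitting functions [17], normalized so that the squared amplitude is multiplied by $(8\pi\alpha_s/s_{012})^2\mathcal P$. Crossing to the initial state [18] gives
$$
W_{ab}=\pm\frac{n_a}{n_b}\,\frac{x\,k_1k_2\,r}{\xi}\sum_{c_1,c_2}\int_0^{2\pi}\frac{d\chi}{2\pi}\,\frac{\mathcal P_{\bar a\to\bar b\,c_1c_2}}{s_{012}^2}.
\tag{2.10}
$$
The momentum fractions in $\mathcal P$ are $(\xi,-k_1,-k_2)/x$, and the invariants are
$$
s_{01}=-\xi k_1,\qquad s_{02}=-\xi k_2r,\qquad s_{12}=k_1k_2(1+r-2\sqrt r\cos\chi),
$$
with $s_{012}$ their sum. The sum in eq. (2.10) runs over ordered flavour pairs. The state counts are $n_q=2N_c$ and $n_g=2(N_c^2-1)$. The sign is negative when exactly one of $a,b$ is a gluon. Equation (2.9) is an absolutely convergent integral that needs no regulator.

### 2.3 The resummed distribution

The kernels contain no large logarithm at the scale
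$$
\mu_c=\bar x\sqrt S\,e^{-\eta_{\max}} .
\tag{2.11}
$$
This scale may depend on $\bar x$, since $\bar x$ is only a parameter in eq. (2.3). Let $U$ be the DGLAP evolution operator from $\mu_c$ to $\mu\sim Q$. Taking $\varphi=\delta_{\bar x}$, the delta function at $\bar x$, in eq. (2.5) and evolving, we find
$$
\boxed{\;B_a(x,\bar x;\mu)=\sum_b(UT)_{ab}(x,\bar x)\,\big(T^{-1}f\big)_b(\bar x)+\bar\alpha^2\big(U\Delta[\delta_{\bar x}]f\big)_a(x)\;}
\tag{2.12}
$$
Here $T$, $\Delta$, $\bar\alpha$ and $f$ are all evaluated at $\mu_c$.

All dependence on the large logarithm is now in $U$ and in the scale $\mu_c$. Equations (2.2) and (2.12) are therefore NNLL accurate when $U$ is computed with the three-loop splitting functions [19] and $\hat\sigma$ is taken at NNLO. Changing $\mu_c$ by a factor of order one affects only N$^3$LL terms.

Setting $T=1$ and $\Delta=0$, with lowest-order $U$ and $\hat\sigma$, recovers the LL formula of ref. [3]. At NLL that formula keeps its form, with the replacements
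$$
K\to U\otimes(1+\bar\alpha R_0),\qquad f\to f-\bar\alpha\,(R_0+2\hat P\ln z)\otimes f,\qquad Q_c\to\mu_c .
\tag{2.13}
$$
Here $K$ is the evolution kernel of ref. [3] and $\otimes$ is the Mellin convolution. Ref. [3] suggested improving $K$ and $\hat\sigma$ to next-to-leading order. Equation (2.13) shows that boundary terms of the same order are also needed. At NNLL there is in addition the term $\Delta$, which cannot in general be absorbed into $K$ and $f$.

The cumulative nucleon energy correlator of ref. [7] is $\int d\bar x\,(1-\bar x)B_a$, with $\omega=E_P\theta$ for a proton of energy $E_P$ and a cone of half-angle $\theta$. Its two-loop matching is eq. (2.5) with $\varphi=1-\bar x$. The choice $\varphi=(1-\bar x)^n$ gives the $n$-point correlator with all detectors inside the cone.

## 3 ISR effects with invisible particles

Now let the hard process emit any number of invisible particles, with total momentum $q$ in the laboratory frame. Equation (2.1) becomes
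$$
V^+=\bar x_1\sqrt S-q^+,\qquad V^-=\bar x_2\sqrt S-q^-,\qquad V_T=-q_T .
$$
The argument of section 2.1 is unchanged, except that the partonic cross section is now differential in $q$. At fixed $q$ we have $S\,d\bar x_1d\bar x_2=dV^+dV^-=dM^2dY$. Therefore
$$
S\frac{d\sigma}{dM^2dY}=\sum_{ab}\int dx_1dx_2\int d\hat\sigma_{ab}(x_1,x_2;q)\,B_a(x_1,\bar x_1)\,B_b(x_2,\bar x_2),
\tag{3.1}
$$
where
$$
\bar x_{1,2}=\frac{\sqrt{M^2+q_T^2}\;e^{\pm Y}+q^\pm}{\sqrt S}.
\tag{3.2}
$$
The functions $B_a$ are the same as before, so eq. (3.1) has the same logarithmic accuracy as eq. (2.2). Spin correlations are contained in $d\hat\sigma$. Leaving $q_T$ unintegrated gives the distribution of $\hat s^{1/2}_{\min}$.

Decay products that escape beyond $\eta_{\max}$ may be added to $q$, which makes eq. (3.1) exact at Born level for every $\eta_{\max}$. Their loss was identified in ref. [4] as the cause of the disagreement with Monte Carlo results at $\eta_{\max}\le2$.

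Equation (3.2) is explicit. Ref. [4] instead holds the ratios $z_i=x_i/\bar x_i$ and the decay angles fixed, and solves numerically for the hard scale. That change of variables has a Jacobian $|\partial M^2/\partial M_0^2|^{-1}$, where $M_0^2=\bar x_1\bar x_2S$. This factor is absent from eq. (3.7) of ref. [4] as printed. It affects the shape as well as the normalization: for example, it equals $M_0^2/M^2$ when $q$ scales linearly with $Q$.

### 3.1 A bound on the mean shift

Consider two spin-$\frac12$ particles of mass $m$, momenta $p_{1,2}$ and pair mass $Q$. Suppose that each decays at tree level, in the narrow-width approximation, to one invisible particle and to others that are all detected. The momentum $V_0=V+q$, of mass $M_0$, is then independent of the decay angles.

Let $n=V_0/M_0$. The mass of $V$ cannot exceed its energy in any frame, so
$$
M\le n\cdot V=M_0-n\cdot q .
$$
Averaging over the decay angles of parent $j$ gives $\langle q_j\rangle=\mathcal E\,p_j+c_j\,s_j$. Here $\mathcal E$ is the mean energy fraction of the invisible particle in the parent rest frame, $s_j$ is the polarization vector of the parent, and $c_j$ is a constant.

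The pseudoscalar $n\cdot s_j$ averages to zero if the production conserves parity. For gluinos, $c_j=0$ in any case once the charge-conjugate decay modes are summed. Since $n\cdot(p_1+p_2)\ge Q$, we obtain
$$
\langle M_0-M\rangle\;\ge\;\mathcal E\,\langle Q\rangle\;\ge\;2\mathcal E m .
\tag{3.3}
$$
This bound holds for any amount of additional radiation and does not rely on eq. (2.2).

## 4 Results

### 4.1 Analytic checks

**First order.** Take $q\bar q\to\gamma^*g$ with $z=Q^2/\hat s<1$ and a visible gluon. The $\overline{\rm MS}$ coefficient is $2\hat P_{qq}\ln[(1-z)^2\hat s/\mu^2]$ [20]. Adding eq. (2.6) for each beam gives
$$
4\eta_{\max}\hat P_{qq}(z)-2C_F(1-z).
$$
The exact angular distribution is $\hat P_{qq}/[\tau(1-\tau)]-2C_F(1-z)$, with $\tau=(1+\cos\theta)/2$ in the partonic frame. Its integral over the detector gives the same expression up to $O(\lambda^2)$.

**Scale dependence.** The evolution equation of $\mathcal I$ [16] gives
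$$
\frac{dI_1}{d\ln\mu^2}=-P+\gamma_a-2C_aL .
$$
For $x<\xi$, where $I_1(x,\xi)=-R(x,\xi)$, it also gives
$$
\frac{dI_2}{d\ln\mu^2}=-P^{(1)}-I_1P-\Big(\frac{\beta_0}2+\gamma_a-2C_aL\Big)R+2C_a\zeta_2\hat P .
$$
Differentiating eq. (2.8), we find
$$
\frac{dT_2}{d\ln\mu^2}=P^{(1)}+PR+\frac{\beta_0}{2}R .
$$
This is the two-loop DGLAP equation for $T$, as eq. (2.3) requires.

**Independent soft emission.** The constants in eq. (2.8) can be tested in the abelian eikonal limit. Here $\hat P=c/k$, with $c=2C_a$ and $k=\xi-x\ll x$, and $\gamma_a$ is dropped. We measure $k$ in units of $x$, set $\mu=x\omega$, and write $\ell=\ln k$.

Emissions are then independent, so $\Delta=0$ and the exact answer is $T=\exp(\bar\alpha R)$ with $R=-2c[\ell/k]_+$. The beam function is also the exponential, under convolution, of its one-loop term
$$
c\big[\mathcal L_1(t)\delta(k)+\mathcal L_0(t)\mathcal L_0(k)+\delta(t)\mathcal L_1(k)-\tfrac12\zeta_2\,\delta(t)\delta(k)\big],
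$$
where $\mathcal L_n(t)=[\ln^nt/t]_+$ and $t$ is in units of $\mu^2$. The four terms of eq. (2.8), multiplied by $k/c^2$, are
$$
-(4\ell^3-5\zeta_2\ell+2\zeta_3)+(6\ell^3-7\zeta_2\ell+4\zeta_3)-(\zeta_2\ell-\zeta_3)+(\zeta_3-\zeta_2\ell).
$$
Their sum is $2\ell^3-4\zeta_2\ell+4\zeta_3$. This equals $kR^2/(2c^2)$, as required.

### 4.2 Top quark and gluino pairs

For hadronically decaying top pairs, the only process-dependent input to eq. (2.2) is the total partonic cross section. This is known at NNLO [21], so the NNLL prediction is fully determined. For gluino pairs, the NLO cross section [22] supports NLL accuracy.

For leptonic top decay let $\rho=m_W^2/m_t^2$. The neutrino energy fraction is $\frac14[1+\rho+(1-\rho)\cos\theta^*]$, where $\theta^*$ is its helicity angle in the $W$ frame. The $W$ helicity fractions give $\langle\cos\theta^*\rangle=\rho/(1+2\rho)$. In the chain $\tilde g\to q\tilde q\to qq\chi$, the squark decays isotropically. Hence
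$$
\mathcal E_t=\frac{1+4\rho+\rho^2}{4(1+2\rho)},\qquad
\mathcal E_{\tilde g}=\frac14\Big(1+\frac{m_{\tilde q}^2}{m_{\tilde g}^2}\Big)\Big(1+\frac{m_\chi^2}{m_{\tilde q}^2}\Big).
\tag{4.1}
$$
With $m_{\tilde q}=550$ GeV and $m_\chi=97$ GeV, as in ref. [4], the bound (3.3) takes the following values.

| Parent | $m$ (GeV) | $\mathcal E$ | $2\mathcal Em$ (GeV) |
|---|---|---|---|
| $t$ | 173 | 0.33 | 115 |
| $\tilde g$ | 604.5 | 0.47 | 570 |
| $\tilde g$ | 800 | 0.38 | 607 |

Ref. [4] reported gluino peak shifts of 600–700 GeV, nearly independent of $m_{\tilde g}$ and $\eta_{\max}$. The bound has a similar size and the same weak dependence, although it concerns means rather than peaks. Most of the difference between the top and gluino bounds comes from the parent mass. The intermediate mass enters only through $\mathcal E$.

### 4.3 Range of validity

Hadronization and the underlying event are not included. A hadron with $k_T\sim\Lambda_{\rm QCD}$ near the edge of the detector changes $\bar x$ by a relative amount of order $\Lambda_{\rm QCD}/\mu_c$. Such effects are important for top pairs at $\eta_{\max}=5$, where $\mu_c$ is only a few GeV. An independent underlying event can be added by the convolution of ref. [4].

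Our formula also leaves unresummed the soft logarithms that appear very close to a sharp threshold in $M$, or to a narrow resonance that decays visibly.

## 5 Conclusions

We have extended the resummation of the visible mass distribution from LL to NNLL accuracy, with an arbitrary invisible final state. The result is eq. (3.1) with the universal functions (2.12). It determines the cutoff dependence left open at LL and needs no implicit kinematic equation. The same two-loop kernels extend the nucleon energy correlator by one logarithmic order.

We have not evaluated the integral (2.9) numerically, so the size of the new corrections remains to be determined. The size of Glauber effects on this observable is also open.

## A Calculation of the matching kernels

We work in $4-2\epsilon$ dimensions. An emitted parton has $k^+=k\sqrt S$ and $k_T^2=k^2\omega^2u$, so it is visible when $u>1$. The value of $\bar x$ is $x$ plus the fractions $k$ of all visible partons.

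Integrals without a measurement are scaleless. The bare kernel is therefore $\mathcal B_0=\varphi+\bar\alpha b_1+\bar\alpha^2b_2$, where $b_n$ is the $n$-loop integral weighted by
$$
m=\varphi(\bar x)-\varphi(x).
$$
The bare PDFs are $Zf$, with $Z=1+\bar\alpha P/\epsilon+\bar\alpha^2Z_2$. The renormalized kernel is $\mathcal B=Z^{-1}\mathcal B_0Z$.

### A.1 One loop

The density for one emission is $\bar\alpha\,G\,du/u^{1+\epsilon}$, where
$$
G(x,\xi)=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\Big(\frac{\mu^2}{\xi^2\omega^2}\Big)^{\epsilon}\frac{(1-z)^{-2\epsilon}\hat P(z,\epsilon)}{\xi}.
\tag{A.1}
$$
Define $G_+$ by replacing $(1-z)^{-1-2\epsilon}$ with its plus distribution and adding $\gamma_a\delta_{ab}\delta(1-z)$ to the last numerator. It differs from $G$ by a multiplication operator, and
$$
D\equiv G_+-P=\epsilon R+O(\epsilon^2).
$$
Integrating over $u>1$ gives $b_1=[G_+,\varphi]/\epsilon$. After renormalization,
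$$
\mathcal B_1=[D,\varphi]/\epsilon\;\to\;[R,\varphi].
$$

### A.2 Two loops: the bare kernel

The beam-function virtuality is $t=x\omega^2\sum_ik_iu_i$. We introduce the reference weight
$$
m_0=\delta\varphi\;\Theta(t>t_c).
$$
For a single emitted parton $m=m_0$. Real–virtual graphs and coupling renormalization therefore cancel in $m-m_0$. The two-loop integral of $m_0$ is $-\delta\varphi\,c_2$, where $c_n$ is the bare $n$-loop beam function integrated over $t<t_c$.

For two partons, label them so that $u_2=ru_1$ with $r<1$, and let $v=w+(1-w)r$. The difference $m-m_0$ vanishes unless $1<u_1<1/r$. In that range
$$
m-m_0=\varphi(y)-\varphi(x)-\delta\varphi\;\Theta(u_1>1/v).
\tag{A.2}
$$
In four dimensions the emission density is $\bar\alpha^2\,W\,dy\,(du_1/u_1)(dr/r)$. The integral of eq. (A.2) over $\ln u_1$ is the function $\mathcal M$ of eq. (2.9).

In $4-2\epsilon$ dimensions we subtract from the density, and add back, its strongly ordered form $G(x,y)G(y,\xi)(u_1u_2)^{-\epsilon}$. By appendix B, the subtracted integral is finite and tends to $\Delta[\varphi]$. In the term added back, the angular integrals give
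$$
-\frac{\varphi(y)-\varphi(x)}{\epsilon^2}+\delta\varphi\Big[\frac1{2\epsilon^2}-J(w)\Big],\qquad
J(w)=\frac1{2\epsilon}\int_0^1\frac{dr}{r^{1+\epsilon}}\,v^{2\epsilon}.
\tag{A.3}
$$
Since $J(1)=-1/(2\epsilon^2)$, this expression vanishes at $y=\xi$. We may therefore replace $G(y,\xi)$ by $G_+(y,\xi)$.

To isolate the behaviour at $w=0$, extend the $r$ integral to infinity and substitute $r\to1/r$ in the added part. This gives
$$
J(w)+J(1-w)=-\frac{\kappa\,[w(1-w)]^\epsilon}{\epsilon^2},\qquad
\kappa=\frac{\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}=1-\zeta_2\epsilon^2-2\zeta_3\epsilon^3+\dots
$$
It follows that
$$
\frac1{2\epsilon^2}-J(w)=\frac{\kappa w^\epsilon}{\epsilon^2}+h(w),
\tag{A.4}
$$
where $h$ vanishes linearly at $w=0$, up to a factor $w^\epsilon$. Direct expansion gives $J(w)=-w^{2\epsilon}/(2\epsilon^2)-{\rm Li}_2(1-1/w)+O(\epsilon)$, and hence
$$
h(w)=\zeta_2-{\rm Li}_2(1-w)+O(\epsilon).
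$$

Write $(Gw^\epsilon)$ and $(\hat Ph)$ for the kernels in $(x,y)$ multiplied by these functions of $w$. Up to $O(\epsilon)$,
$$
b_2=\Delta-\frac{[G_+,\varphi]G_+}{\epsilon^2}+\delta\varphi\Big\{-c_2+\frac{\kappa}{\epsilon^2}(Gw^\epsilon)G_++(\hat Ph)P\Big\}.
\tag{A.5}
$$

### A.3 Two loops: renormalization

The beam-function coefficient is $\mathcal I=Z_B^{-1}\otimes_t\,cZ$, where $c$ is the bare function and [15, 16]
$$
Z_B^{-1}=\delta(t)-\bar\alpha\Big[\Big(\frac{2C_a}{\epsilon^2}+\frac{\gamma_a}{\epsilon}\Big)\delta(t)-\frac{2C_a}{\epsilon\mu^2}\mathcal L_0\Big(\frac t{\mu^2}\Big)\Big]+\dots
$$
Define $N=2C_a/\epsilon+\gamma_a-2C_aL$. For one emission the cut $t<t_c$ means $u<1/w$, so $c_1=-(Gw^\epsilon)/\epsilon$. The one-loop relation, kept to all orders in $\epsilon$, then reads
$$
(Gw^\epsilon)=P-\epsilon I_1-N .
\tag{A.6}
$$

Convolution with $\mathcal L_0(t/\mu^2)/\mu^2$ multiplies a cumulant proportional to $t^{-\epsilon}$ by $L-\Psi$, where
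$$
\Psi=\psi(1-\epsilon)+\gamma_E=-\zeta_2\epsilon-\zeta_3\epsilon^2+\dots
$$
For $x<\xi$, the two-loop relation is therefore
$$
I_2=c_2+Z_2+\frac1{\epsilon^2}\Big[-(Gw^\epsilon)P+(N+2C_a\Psi)G-N\hat P\Big].
\tag{A.7}
$$

The second-order term of $Z^{-1}\mathcal B_0Z$ is
$$
\mathcal B_2=b_2+\frac{[G_+,\varphi]P-P[D,\varphi]}{\epsilon^2}-[Z_2,\varphi].
\tag{A.8}
$$
We insert eq. (A.5), eliminate $c_2$ with eq. (A.7), and use eq. (A.6). The constant $Z_2$ cancels. Using also the identity
$$
[G_+,\varphi]D+P[D,\varphi]=[PD,\varphi]+[D,\varphi]D,
$$
we obtain
$$
\mathcal B_2=\Delta-\frac{[D,\varphi]D}{\epsilon^2}+\delta\varphi\Big\{-I_2+(\hat Ph)P+\frac{X}{\epsilon^2}\Big\},
\tag{A.9}
$$
where
$$
X=(P-\epsilon I_1)(\kappa G_+-P)-PD+\big[(1-\kappa)N+2C_a\Psi\big]G .
$$
Since $\kappa G_+-P=D-\zeta_2\epsilon^2P+O(\epsilon^3)$, the product $PD$ cancels, and
$$
X=\epsilon^2\Big\{-I_1R-\zeta_2PP+\big[2C_a\zeta_3+\zeta_2(\gamma_a-2C_aL)\big]\hat P\Big\}+O(\epsilon^3).
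$$
All poles have cancelled, which verifies the DGLAP renormalization of $B_a$ at two loops.

Finally, $h(0)=0$ and $h(1)=\zeta_2$, so
$$
(\hat Ph)P-\zeta_2PP=-\int dy\,P(x,y)\,{\rm Li}_2(1-w)\,\hat P(y,\xi).
$$
Hence
$$
\mathcal B_2=[T_2,\varphi]-[R,\varphi]R+\Delta[\varphi],
$$
with $T_2$ given by eq. (2.8). This is the second-order term of eq. (2.5).

## B Convergence of the correlated term

Fix $x>0$ and let $s=\xi-x$. We use the following properties of tree-level amplitudes [17]:

1. Their soft and collinear singularities, including the double-soft ones, are at most logarithmic.
2. When parton 2 is collinear to the beam, the azimuthally averaged amplitude factorizes with the splitting function $\hat P(y,\xi)$.
3. When parton 1 is also soft, at $\theta_1\gg\theta_2$, it couples to the total colour charge of the collinear pair. This mixed soft–collinear formula holds for any ratio $s_{01}/s_{02}$.

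Consider
$$
E=k_1k_2\big[W-\hat P(x,y)\hat P(y,\xi)\big].
$$
Before averaging over $\chi$, this is a rational function of $s$, $w$, $\sqrt r$ and $\cos\chi$. The only denominators that can vanish are $s$, $w$, $1-w$, $r$, $s_{12}$ and $s_{012}$. Moreover $xsv\le|s_{012}|\le\xi sv$.

For $r<1/4$ the angular factor in $s_{12}$ is at least $1/4$. We divide this region into two sectors. In each, every denominator is a monomial times a nonvanishing function, so property 1 makes $E$ smooth in the sector variables.

- For $r<w$ the variables are $\sqrt w$ and $\sqrt{r/w}$. The function $E$ vanishes at $r/w=0$ by property 2, and at $w=0$ by property 3. Hence $E=O(\sqrt r)$.
- For $w<r$ the variables are $\sqrt r$ and $w/r$. The function $E$ vanishes at $\sqrt r=0$ by property 3. Again $E=O(\sqrt r)$.

For $r>1/4$ the only singularity is the collinear one, $1/(1+r-2\sqrt r\cos\chi)$, whose azimuthal average is $1/(1-r)$. Altogether,
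$$
|E|\le{\rm const}\times\frac{\sqrt r}{1-r},
\tag{B.1}
$$
uniformly in $w$ and $s$.

Next we rewrite the weight as
$$
\mathcal M=\big[\varphi(y)-\varphi(x)-w\,\delta\varphi\big]\ln\frac1r-\delta\varphi\,\big[\ln v-(1-w)\ln r\big].
$$
The first bracket is bounded by $\frac12s^2w(1-w)\sup|\varphi''|$. The second is non-negative by concavity of the logarithm, and
$$
\int_0^1dw\,\frac{\ln v-(1-w)\ln r}{w(1-w)}=-{\rm Li}_2(1-1/r)-{\rm Li}_2(1-r)=\tfrac12\ln^2r .
$$
Therefore
$$
\int_x^\xi\frac{dy\,|\mathcal M|}{k_1k_2}\le\frac s2\sup|\varphi''|\,\ln\frac1r+\frac12\sup|\varphi'|\,\ln^2r .
\tag{B.2}
$$

The product of the bounds (B.1) and (B.2) is integrable with respect to $dr/r$. Thus eq. (2.9) converges absolutely and stays bounded as $\xi\to x$. In $4-2\epsilon$ dimensions the same estimates hold with additional powers of order $\epsilon$. The limit $\epsilon\to0$ may therefore be taken under the integral, as was done in appendix A.
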